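\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|_{H^1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two solitary waves for gDNLS]{A short proof of the stability of two solitary waves for (gDNLS) in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
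We give a short proof of the theorem of Tang and Xu on the $H^1$ stability of the sum of two solitary waves for the generalized derivative Schr\"odinger equation (gDNLS), with the same error bound. Mass and momentum are localized with weights depending on $x/t$, so that almost monotonicity follows by completing a square. The resulting inequality holds for an open set of weights. This freedom replaces the modulation of the frequencies and speeds, and one weak limit finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sums of solitary waves for the generalized derivative Schr\"odinger equation
\begin{equation}\label{gDNLS}
\i u_t+u_{xx}+\i|u|^{2\sigma}u_x=0,\qquad u(0)=u_0\in H^1(\R),
\end{equation}
where $u(t,x)\in\C$ and $\sigma\geq1$. The scaling $u\mapsto\lambda^{1/(2\sigma)}u(\lambda^2t,\lambda x)$ makes the problem $L^2$-critical for $\sigma=1$ and $L^2$-supercritical for $\sigma>1$. Its mass, momentum and energy are
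\[
M(u)=\frac12\int|u|^2,\qquad P(u)=-\frac12\Im\int\bar uu_x,\qquad E(u)=\frac12\int|u_x|^2+N(u),
\]
with $N(u)=\frac1{2\sigma+2}\Im\int|u|^{2\sigma}\bar uu_x$. We rely on the following local theory.

\begin{theorem}[Hayashi--Ozawa \cite{HO}]\label{thm:lwp}
For $\sigma\geq1$ and $u_0\in H^1(\R)$, problem \eqref{gDNLS} has a unique maximal solution $u\in C([0,T_+),H^1)\cap L^4_{\mathrm{loc}}([0,T_+),W^{1,\infty})$. Its energy is constant, and $T_+=\infty$ if $\norm{u(t)}$ stays bounded.
\end{theorem}

For $4\omega>c^2$, the equation has the solitary wave $\e^{\i\omega t}Q_{\omega,c}(x-ct)$, where $Q_{\omega,c}=\Phi\e^{\i\Theta}$ and
\begin{equation}\label{Q}
\Phi(x)^{2\sigma}=\frac{(\sigma+1)(4\omega-c^2)}{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c},\qquad
\Theta(x)=\frac c2x-\frac1{2\sigma+2}\int_{-\infty}^x\Phi^{2\sigma}.
\end{equation}

When $\sigma=1$, these waves are orbitally stable by Guo and Wu \cite{GW} and Colin and Ohta \cite{CO}. Sums of them were treated by Le Coz and Wu \cite{LW} and by Miao, Tang and Xu \cite{MTX}, with the method of Martel, Merle and Tsai \cite{MMT1,MMT2}.

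When $1<\sigma<2$, Liu, Simpson and Sulem \cite{LSS} reduced the stability of one wave to the sign of
\[
F(z;\sigma)=(\sigma-1)^2\Big(\int_0^\infty\frac{ds}{(\cosh s-z)^{1/\sigma}}\Big)^2-\Big(\int_0^\infty\frac{(z\cosh s-1)\,ds}{(\cosh s-z)^{1+1/\sigma}}\Big)^2
\]
at $z=c/(2\sqrt\omega)$. They found numerically that $F$ has one zero $z_0$, with stability for $z<z_0$ and instability for $z>z_0$. For the borderline case $z=z_0$, see \cite{GNW} and the references there. Tang and Xu \cite{TX} proved the stability of the sum of two waves in the stable range. We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $1<\sigma<2$, and let $z_0\in(0,1)$ be a zero of $F(\cdot\,;\sigma)$. Let $\omega_1,\omega_2>0$ and $c_1\neq c_2$, put $Q_k=Q_{\omega_k,c_k}$ and $\mu=2\frac{\omega_2-\omega_1}{c_2-c_1}$, and assume that
\begin{enumerate}
\item[$(a)$] $-2\sqrt{\omega_k}<c_k<2z_0\sqrt{\omega_k}$ for $k=1,2$;
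\item[$(b)$] $\mu>0$;
\item[$(c)$] $c_1<\mu<c_2$.
\end{enumerate}
There are $C,\delta_0,\theta_0,L_0>0$ with the following property. If $0<\delta<\delta_0$, $x_2^0-x_1^0>L>L_0$ and
\[
\Big\|u_0-\sum_{k=1}^2\e^{\i\gamma_k^0}Q_k(\cdot-x_k^0)\Big\|_{H^1}\leq\delta
\]
for some $\gamma_1^0,\gamma_2^0\in\R$, then the solution of \eqref{gDNLS} exists for all $t\geq0$, and for suitable real functions $x_k(t),\gamma_k(t)$,
\[
\sup_{t\geq0}\Big\|u(t)-\sum_{k=1}^2\e^{\i\gamma_k(t)}Q_k(\cdot-x_k(t))\Big\|_{H^1}\leq C\big(\delta+\e^{-\theta_0L/2}\big).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item \emph{The hypotheses.} The theorem in \cite{TX} assumes $(a)$, $(b)$, $c_1<\mu/2$ and $2\mu<c_2$, which imply $(c)$. The sufficiency of $(c)$ is noted in a remark there, and $(b)$--$(c)$ are the conditions of \cite{LW}. We use no numerical information about $F$.

\item \emph{Comparison with the earlier proof.} In \cite{TX}, eight parameters are modulated by the implicit function theorem and controlled by differential equations. Five monotone functionals are then combined to estimate the drift of the frequencies and speeds. Here the profiles $Q_1,Q_2$ stay fixed, and the positions and phases are those of a nearest point. There is one monotonicity identity, whose main term has a pointwise sign. We may perturb its weights by an arbitrary multiple of the size of the error, and this forces the limiting error to be orthogonal to $Q_k$ and $\i Q_k'$. We need no variational characterization of the waves and no separate localized coercivity estimate.

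\item \emph{Borrowed ideas.} The use of an almost monotone localized action comes from \cite{MMT1,MMT2}, and its adaptation to derivative equations, including the role of $(b)$, from \cite{LW,MTX,TX}. Weights in $x/t$ that produce a square are familiar from propagation estimates in linear scattering, notably Graf's \cite{Graf}. Comparison with actions at nearby parameters goes back to Shatah \cite{Sh} and is used in \cite{CO}. Proposition \ref{prop:pos} is a known type of statement about one wave. Its proof combines a factorization from \cite{GW,LSS} with the classical argument of \cite{GSS,We}. The direction $(\sqrt\omega,1)$ in Lemma \ref{lem:slope} appears in \cite{GNW} as the degenerate direction at $z=z_0$.
\end{enumerate}
\end{remark}

Section \ref{sec:pre} contains the positivity of the linearized action at one wave and the local conservation laws. In Section \ref{sec:mod} we choose the positions and phases. Section \ref{sec:mono} gives the monotonicity formula, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}. The computation that exploits $(a)$ is in Appendix A. Apart from Theorem \ref{thm:lwp} and the formula for the waves, we use only textbook results.

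\section{Preliminary results}\label{sec:pre}

We write $\dual fg=\Re\int f\bar g$, and $(f,g)_{H^1}=\dual fg+\dual{f_x}{g_x}$. We have $M'(u)=u$, $P'(u)=\i u_x$, $N'(u)=-\i|u|^{2\sigma}u_x$ and
\begin{equation}\label{N2}
\dual{N''(u)w}w=\Im\int\Big(|u|^{2\sigma}\bar ww_x+2\sigma|u|^{2\sigma-2}\Re(\bar uw)\,\bar wu_x\Big).
\end{equation}
Since $\sigma\geq1$ and $H^1\subset L^\infty$, the maps $N,N',N''$ are Lipschitz on bounded subsets of $H^1$.

The profile $Q=Q_{\omega,c}$ is a critical point of the action $S_{\omega,c}=E+\omega M+cP$. Its modulus solves
\[
\Phi''=U'(\Phi),\qquad\text{where}\quad U(v)=\frac\omega2v^2-\frac{v^2}2\Big(\frac c2-\frac{v^{2\sigma}}{2\sigma+2}\Big)^2.
\]
By \eqref{Q}, $\Phi$ is positive and even, $\Phi'$ vanishes only at $0$, and $\Phi'/\Phi$ is bounded. Moreover, $Q$ and its $x$-derivatives are $O(\exp(-\sqrt{\omega-c^2/4}\,|x|))$, and $(\omega,c)\mapsto Q$ is $C^1$ with values in $H^1$. Hypothesis $(a)$ enters through the next lemma, proved in Appendix A.

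\begin{lemma}\label{lem:slope}
Let $-2\sqrt\omega<c<2z_0\sqrt\omega$ and $\partial_*=\sqrt\omega\,\partial_\omega+\partial_c$. Then
\[
\sqrt\omega\,\partial_*M(Q_{\omega,c})+\partial_*P(Q_{\omega,c})>0.
\]
\end{lemma}

\begin{proposition}[Positivity of the linearized action]\label{prop:pos}
Let $(\omega,c)$ be as in Lemma \ref{lem:slope}. If $w\in H^1\setminus\{0\}$ and
\[
\dual wQ=\dual w{\i Q'}=(w,\i Q)_{H^1}=(w,Q')_{H^1}=0,
\]
then $B(w):=\dual{S_{\omega,c}''(Q)w}w>0$.
\end{proposition}

\begin{proof}
\emph{Step 1. A formula for $B$.} Write any $w\in H^1$ as $w=\e^{\i\Theta}(f+\i g)$ with $f,g$ real, and put $\mathcal L=-\partial_x^2+U''(\Phi)$. Then
\begin{equation}\label{B}
B(w)=\dual{\mathcal Lf}f+\int\Big(\Phi\,(g/\Phi)'+\frac\sigma{\sigma+1}\Phi^{2\sigma}f\Big)^2.
\end{equation}
Indeed, for $v>0$ and $\vartheta$ real,
\[
S_{\omega,c}(v\e^{\i\vartheta})=\int\Big\{\frac12(v')^2+U(v)+\frac{v^2}2\Big(\vartheta'-\frac c2+\frac{v^{2\sigma}}{2\sigma+2}\Big)^2\Big\}.
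\]
For $f,g\in C_c^\infty$, take $v=\Phi+sf$ and $\vartheta=\Theta+sg/\Phi$, and differentiate twice at $s=0$. The left side gives $B(w)$ because $S_{\omega,c}'(Q)=0$. The last parenthesis vanishes at $s=0$, so we obtain \eqref{B}. Both sides of \eqref{B} are continuous on $H^1$, and the general case follows.

\emph{Step 2. $B\geq0$ on a hyperplane.} By Sturm's oscillation theorem \cite[Section XIII.7]{DS}, the spectrum of $\mathcal L$ below $\omega-c^2/4$ consists of simple eigenvalues, and the $j$-th eigenfunction has $j-1$ zeros. Since $\mathcal L\Phi'=0$, the second eigenvalue is $0$. Let $\chi$ be the first eigenfunction and $\Pi=\{w:\dual f\chi=0\}$. By \eqref{B}, $B\geq0$ on $\Pi$.

If $w\in\Pi$ and $B(w)=0$, then $f=\lambda\Phi'$ for some $\lambda\in\R$. As $S_{\omega,c}''(Q)Q'=0$, the function $w-\lambda Q'$ also satisfies $B=0$, and its component $f$ is zero. By \eqref{B}, its component $g$ is a multiple of $\Phi$. Thus $w\in\operatorname{span}_\R\{Q',\i Q\}$.

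\emph{Step 3. Conclusion.} Let $\psi=\partial_*Q$. Differentiating $S'_{\omega,c}(Q)=0$ gives $S_{\omega,c}''(Q)\psi=-(\sqrt\omega\,Q+\i Q')$. Hence $B(\psi)<0$ by Lemma \ref{lem:slope}, and $\psi\notin\Pi$. Given $w$ as in the statement, choose $\lambda$ with $w-\lambda\psi\in\Pi$. Since $\dual{S_{\omega,c}''(Q)\psi}w=0$,
\[
B(w)=B(w-\lambda\psi)+\lambda^2|B(\psi)|\geq0.
\]
Equality would force $\lambda=0$ and $w\in\operatorname{span}_\R\{Q',\i Q\}$, whereas $w\neq0$ is $H^1$-orthogonal to this space.
\end{proof}

Denote the mass flux by $j(u)=2\Im(\bar uu_x)+|u|^{2\sigma+2}/(\sigma+1)$. From \eqref{Q},
\begin{equation}\label{flux}
j(Q_{\omega,c})=c\,|Q_{\omega,c}|^2.
\end{equation}

\begin{lemma}[Local conservation laws]\label{lem:laws}
Let $u\in C([t_0,T],H^1)$ solve the equation in \eqref{gDNLS}. Let $g(t,x)$ be real, smooth, and bounded with all its derivatives. Then
\begin{align}
\frac d{dt}\int g|u|^2&=\int\big(g_t|u|^2+g_x\,j(u)\big),\label{mass}\\
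\frac d{dt}\int g\Im(\bar uu_x)&=\int\Big(\big(g_t+g_x|u|^{2\sigma}\big)\Im(\bar uu_x)+2g_x|u_x|^2-\frac12g_{xxx}|u|^2\Big).\label{mom}
\end{align}
\end{lemma}

\begin{proof}
We have $u_t=\i u_{xx}+h$ with $h=-|u|^{2\sigma}u_x\in C([t_0,T],L^2)$. The spatial mollifications of $u$ and $h$ solve the same linear equation, and therefore satisfy
\begin{align*}
\partial_t|u|^2&=-2\partial_x\Im(\bar uu_x)+2\Re(\bar uh),\\
\partial_t\Im(\bar uu_x)&=\partial_x\big(\tfrac12\partial_x^2|u|^2-2|u_x|^2+\Im(\bar uh)\big)+2\Im(\bar hu_x).
\end{align*}
Multiply by $g$, integrate in space and time, and move the outer derivatives onto $g$. All resulting terms are continuous in $(u,h)\in C([t_0,T],H^1\times L^2)$, so the mollification can be removed. Finally, $2\Re(\bar uh)=-\partial_x|u|^{2\sigma+2}/(\sigma+1)$, $\Im(\bar uh)=-|u|^{2\sigma}\Im(\bar uu_x)$ and $\Im(\bar hu_x)=0$.
\end{proof}

\section{Modulation analysis}\label{sec:mod}

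From now on $(a)$--$(c)$ are in force. Constants may depend on $\sigma$, $\omega_k$, $c_k$ and the cutoffs fixed below, but not on the solution or on time. We work at times $t\geq1$, with $y=x/t$. The origin of space-time will be placed so that the two waves start on the rays $y=c_1$ and $y=c_2$.

Let $\kappa=\min_k\sqrt{\omega_k-c_k^2/4}$. Fix $b\in(0,\mu)$ so small that $b(c_2-c_1)\leq\kappa^2$ and the intervals
\[
Y_1=[c_1-2b,c_1+2b],\qquad Y=[\mu-b,\mu+b],\qquad Y_2=[c_2-2b,c_2+2b]
\]
are disjoint. Put $\theta=b\kappa/4$. Let $\mathcal M_t$ be the set of all sums
\[
R=R_1+R_2,\qquad R_k=\e^{\i\gamma_k}Q_k(\cdot-y_kt),\qquad|y_k-c_k|\leq b,\quad\gamma_k\in\R/2\pi\mathbb Z.
\]
We call $R$ \emph{centered} if $y_k=c_k$ for $k=1,2$. The parameters range over a fixed compact set. Hence, for a solution $u$, the distance $D_u(t)=\min_{R\in\mathcal M_t}\norm{u(t)-R}$ is attained and is continuous in $t$.

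Fix a smooth even function $\zeta$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Set $\widetilde R_k=\zeta\big(\frac{x-y_kt}{bt}\big)R_k$ and $\widetilde R=\widetilde R_1+\widetilde R_2$. By the decay of $Q_k$,
\begin{equation}\label{cut}
\operatorname{supp}\widetilde R_k\subset tY_k,\qquad\norm{R_k-\widetilde R_k}\leq C\e^{-2\theta t}.
\end{equation}

We say that a solution $u$ is \emph{$r$-close on $[t_0,T]$}, where $t_0\geq1$ and $\e^{-\theta t_0}\leq r\leq1$, if $D_u\leq r$ on $[t_0,T]$ and $u(t_0)$ lies within distance $r$ of a centered element of $\mathcal M_{t_0}$. For such a solution, $t\in[t_0,T]$ and $R\in\mathcal M_t$, \eqref{cut} shows that
\begin{equation}\label{close}
\norm{u(t)-R}\leq r\quad\Longrightarrow\quad\norm{u(t)-\widetilde R}\leq Cr.
\end{equation}

\begin{lemma}\label{lem:orth}
Let $u$ be $r$-close on $[t_0,T]$ with $r$ sufficiently small, and let $R\in\mathcal M_T$ be a nearest point to $u(T)$. Then
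\[
(u(T)-R,\i R_k)_{H^1}=(u(T)-R,\partial_xR_k)_{H^1}=0,\qquad k=1,2.
\]
\end{lemma}

\begin{proof}
These are the first order conditions for the minimum, so it suffices to show that $|y_k-c_k|<b$. Fix $k$, and take $\phi\in C_c^\infty(\R)$ equal to $y-c_k$ on $Y_k$ and to $0$ on $Y_{3-k}$. Put $X(t)=\int\phi(x/t)|u|^2$. By \eqref{mass} with $g=t\phi(x/t)$,
\[
(tX)'=\int\Big(\big(\phi(y)-y\phi'(y)\big)|u|^2+\phi'(y)j(u)\Big)dx.
\]
The right side is Lipschitz in $u$ on bounded subsets of $H^1$, uniformly in $t$. At $\widetilde R$, for any $R\in\mathcal M_t$, it equals $\int(j(\widetilde R_k)-c_k|\widetilde R_k|^2)$, which is $O(r)$ by \eqref{flux} and \eqref{cut}. Thus $(tX)'=O(r)$ on $[t_0,T]$ by \eqref{close}.

Since $|\widetilde R_k|$ is even about $y_kt$, \eqref{close} also gives
\[
X(t)=(y_k-c_k)\|\widetilde R_k\|_{L^2}^2+O(r)\qquad\text{whenever }R\in\mathcal M_t,\ \norm{u(t)-R}\leq r.
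\]
The centered element yields $X(t_0)=O(r)$, and integration yields $X(T)=O(r)$. As $\|\widetilde R_k\|_{L^2}$ is bounded below, $|y_k-c_k|\leq Cr<b$ at time $T$.
\end{proof}

\section{Monotonicity formula}\label{sec:mono}

Fix a smooth $\rho\geq0$ supported in $Y$, even about $\mu$, with $\int\rho=1$. Let $m_2=\int(y-\mu)^2\rho\,dy$. For $q=(\alpha_1,\beta_1,\alpha_2,\beta_2)\in\R^4$, define
\begin{gather*}
\rho_q(y)=\Big(\beta_2-\beta_1+\frac{2(\alpha_2-\alpha_1)-\mu(\beta_2-\beta_1)}{m_2}\,(y-\mu)\Big)\rho(y),\\
\alpha_q(y)=\alpha_1+\frac12\int_{-\infty}^ys\rho_q(s)\,ds,\qquad\beta_q(y)=\beta_1+\int_{-\infty}^y\rho_q(s)\,ds.
\end{gather*}
The coefficients are chosen so that $\int\rho_q=\beta_2-\beta_1$ and $\int s\rho_q=2(\alpha_2-\alpha_1)$. Consequently,
\begin{equation}\label{const}
(\alpha_q,\beta_q)=(\alpha_k,\beta_k)\quad\text{on }Y_k,\qquad k=1,2.
\end{equation}
The functional
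\[
\mathcal J_q(t,u)=\frac12\int\Big(\alpha_q(x/t)|u|^2-\beta_q(x/t)\Im(\bar uu_x)\Big)dx
\]
is linear in $q$. It is a bounded quadratic form on $H^1$, uniformly in $t$.

For $p=(\omega_1,c_1,\omega_2,c_2)$, the definition of $\mu$ gives $\rho_p=(c_2-c_1)\rho$. Hence $\rho_q\geq0$ for all $q$ in some ball $\mathcal U$ centered at $p$. With $\lambda=\int_{-\infty}^y\rho\in[0,1]$, we also have
\[
\beta_p=(1-\lambda)c_1+\lambda c_2,\qquad\alpha_p\geq(1-\lambda)\omega_1+\lambda\omega_2-\tfrac b2(c_2-c_1).
\]
By convexity of the square and the choice of $b$, $\alpha_p-\beta_p^2/4\geq\kappa^2/2$. Therefore, for some $\kappa_0>0$,
\begin{equation}\label{T}
\begin{split}
\mathcal T(t,w)&:=\frac12\int|w_x|^2+\mathcal J_p(t,w)\\
&\phantom{:}=\frac12\int\Big\{\Big|w_x-\frac\i2\beta_p(y)w\Big|^2+\Big(\alpha_p(y)-\frac{\beta_p(y)^2}4\Big)|w|^2\Big\}dx\geq\kappa_0\norm w^2.
\end{split}
\end{equation}

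\begin{proposition}\label{prop:mono}
Let $u$ be $r$-close on $[t_0,T]$ with $r$ sufficiently small. Then, for every $q\in\mathcal U$,
\[
\mathcal J_q(T,u(T))\leq\mathcal J_q(t_0,u(t_0))+Cr^2t_0^{-2}.
\]
\end{proposition}

\begin{proof}
Apply \eqref{mass} with $g=\alpha_q(x/t)$ and \eqref{mom} with $g=\beta_q(x/t)$. Since $\alpha_q'=y\rho_q/2$ and $\beta_q'=\rho_q$, we get
\[
\frac d{dt}\mathcal J_q(t,u(t))=-\frac1t\int\rho_q(y)\,K\,dx+\frac1{4t^3}\int\rho_q''(y)|u|^2\,dx,
\]
where
\begin{align*}
K&=|u_x|^2-\Big(y-\frac{|u|^{2\sigma}}2\Big)\Im(\bar uu_x)+\frac{y^2}4|u|^2-\frac{y\,|u|^{2\sigma+2}}{4(\sigma+1)}\\
&=\Big|u_x-\i\Big(\frac y2-\frac{|u|^{2\sigma}}4\Big)u\Big|^2+\frac{|u|^{2\sigma+2}}{16}\Big(\frac{4\sigma y}{\sigma+1}-|u|^{2\sigma}\Big).
\end{align*}
Both integrands are supported in $tY$, where $\widetilde R=0$. By \eqref{close},
\[
\|u(t)\|_{L^\infty(tY)}+\|u(t)\|_{L^2(tY)}\leq Cr.
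\]
Since $y\geq\mu-b>0$ there, $K\geq0$ on $tY$ for small $r$. The derivative is thus at most $Cr^2t^{-3}$, and we integrate over $[t_0,T]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first expand the localized action, with weights perturbed at the same scale as the error.

\begin{lemma}\label{lem:exp}
Fix $q=(\alpha_1,\beta_1,\alpha_2,\beta_2)\in\R^4$. For $t\geq1$, $R\in\mathcal M_t$, $0<r\leq1$ and $\norm w\leq1$,
\begin{multline*}
E(R+rw)+\mathcal J_{p+rq}(t,R+rw)\\
=\sum_{k=1}^2S_{\omega_k+r\alpha_k,\,c_k+r\beta_k}(Q_k)+r^2\mathcal H_q(t,R,w)+O_q\big(r^3+\e^{-2\theta t}\big),
\end{multline*}
where
\[
\mathcal H_q(t,R,w)=\mathcal T(t,w)+\sum_{k=1}^2\Big(\frac12\dual{N''(R_k)w}w+\dual{\alpha_kR_k+\i\beta_k\partial_xR_k}w\Big).
\]
\end{lemma}

\begin{proof}
Write $\mathcal S=E+\mathcal J_{p+rq}(t,\cdot)$ and $S_k=S_{\omega_k+r\alpha_k,\,c_k+r\beta_k}$. By Taylor's formula and $\mathcal J_{p+rq}=\mathcal J_p+r\mathcal J_q$,
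\[
\mathcal S(R+rw)=\mathcal S(R)+r\dual{\mathcal S'(R)}w+r^2\Big(\mathcal T(t,w)+\frac12\dual{N''(R)w}w\Big)+O_q(r^3).
\]
The functions $\widetilde R_k$ have disjoint supports, on which the weights are constant by \eqref{const}. Hence
\[
\mathcal S(\widetilde R)=\sum_kS_k(\widetilde R_k),\qquad\mathcal S'(\widetilde R)=\sum_kS_k'(\widetilde R_k),\qquad N''(\widetilde R)=\sum_kN''(\widetilde R_k).
\]
All these maps are Lipschitz on bounded sets, uniformly in $t$ and $r$. By \eqref{cut}, the identities remain true without the tildes, up to $O_q(\e^{-2\theta t})$. It remains to note that $S_k(R_k)=S_k(Q_k)$ and, because $S'_{\omega_k,c_k}(R_k)=0$, that $S_k'(R_k)=r(\alpha_kR_k+\i\beta_k\partial_xR_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. Reduction.} We shall prove that the following statement holds for some integer $n\geq2$.
\begin{quote}
$(\mathrm A_n)$ Let $t_0\geq1$, $\delta>0$ and $\delta+\e^{-\theta t_0}\leq n^{-2}$. If $u$ is a solution with $u(t_0)$ within distance $\delta$ of a centered element of $\mathcal M_{t_0}$, then $D_u(t)<n(\delta+\e^{-\theta t_0})$ for all $t\geq t_0$ in its lifespan.
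\end{quote}
To deduce the theorem, put $t_0=(x_2^0-x_1^0)/(c_2-c_1)$. Translate in time and space so that the initial time is $t_0$ and $x_k^0=c_kt_0$ for both $k$. With $\theta_0=2\theta/(c_2-c_1)$, we have $\e^{-\theta t_0}\leq\e^{-\theta_0L/2}$. Thus $(\mathrm A_n)$ applies if $\delta_0$ is small and $L_0$ is large. It gives the required estimate with $C=n$. In particular $\norm{u(t)}$ is bounded, and $T_+=\infty$ by Theorem \ref{thm:lwp}.

\emph{Step 2. The normalized error.} Suppose that $(\mathrm A_n)$ fails for every $n\geq2$, with counterexamples $u_n,t_n,\delta_n$. Put $r_n=n(\delta_n+\e^{-\theta t_n})\leq1/n$, and let $T_n>t_n$ be the first time at which $D_{u_n}=r_n$. Then $u_n$ is $r_n$-close on $[t_n,T_n]$, $t_n\to\infty$, and $\e^{-2\theta t_n}\leq r_n^2/n^2$. Write
\[
u_n(t_n)=R_n^0+r_nw_n^0,\qquad u_n(T_n)=R_n+r_nw_n,
\]
where $R_n^0\in\mathcal M_{t_n}$ is the given centered element and $R_n\in\mathcal M_{T_n}$ is a nearest point. Then $\norm{w_n^0}\leq1/n$ and $\norm{w_n}=1$.

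Fix any $q\in\R^4$. For large $n$ we have $p+r_nq\in\mathcal U$. By conservation of energy and Proposition \ref{prop:mono}, $E+\mathcal J_{p+r_nq}$ increases by at most $Cr_n^2t_n^{-2}$ between $t_n$ and $T_n$. Apply Lemma \ref{lem:exp} at both times. The leading terms cancel, and division by $r_n^2$ gives
\begin{equation}\label{key}
\mathcal H_q(T_n,R_n,w_n)\leq\mathcal H_q(t_n,R_n^0,w_n^0)+C_q\big(t_n^{-2}+r_n+n^{-2}\big)\longrightarrow0.
\end{equation}

\emph{Step 3. Passage to the limit.} Let $y_{n,k},\gamma_{n,k}$ be the parameters of $R_n$. Along a subsequence, chosen independently of $q$,
\[
\e^{-\i\gamma_{n,k}}w_n(\cdot+y_{n,k}T_n)\longrightarrow W_k\quad\text{weakly in $H^1$ and locally uniformly,}
\]
and $\mathcal T(T_n,w_n)\to\ell$. By \eqref{T}, $\ell\geq\kappa_0>0$. By Lemma \ref{lem:orth},
\begin{equation}\label{o1}
(W_k,\i Q_k)_{H^1}=(W_k,Q_k')_{H^1}=0.
\end{equation}
The terms containing $N''$ converge by \eqref{N2}: each contains at most one derivative of $w_n$, and its other factors converge strongly in $L^2$ by dominated convergence. So \eqref{key} becomes
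\begin{equation}\label{limit}
\ell+\sum_{k=1}^2\Big(\frac12\dual{N''(Q_k)W_k}{W_k}+\dual{\alpha_kQ_k+\i\beta_kQ_k'}{W_k}\Big)\leq0\qquad\text{for all }q\in\R^4.
\end{equation}
The left side is an affine function of $q$ that is bounded above. Its linear part therefore vanishes:
\begin{equation}\label{o2}
\dual{W_k}{Q_k}=\dual{W_k}{\i Q_k'}=0.
\end{equation}

\emph{Step 4. Conclusion.} For fixed $A>0$ and large $n$, the interval $|x-y_{n,k}T_n|\leq A$ lies in $T_nY_k$, where the weights equal $(\omega_k,c_k)$. The integrand in \eqref{T} is nonnegative, so we may discard the complement of these two disjoint intervals. Using weak lower semicontinuity and then letting $A\to\infty$, we find
\[
\ell\geq\frac12\sum_{k=1}^2\int\Big(|W_k'|^2+\omega_k|W_k|^2-c_k\Im(\overline{W_k}W_k')\Big).
\]
Together with \eqref{limit} at $q=0$, this gives $\sum_k\dual{S''_{\omega_k,c_k}(Q_k)W_k}{W_k}\leq0$. By \eqref{o1}, \eqref{o2} and Proposition \ref{prop:pos}, $W_1=W_2=0$. Then \eqref{limit} says that $\ell\leq0$, a contradiction.
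\end{proof}

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{lem:slope}]
Let $\nu=1/\sigma$, $z=c/(2\sqrt\omega)$ and
\[
I(z)=\int_0^\infty\frac{ds}{(\cosh s-z)^\nu},\qquad H(z)=\int_0^\infty\frac{(1-z\cosh s)\,ds}{(\cosh s-z)^{\nu+1}},\qquad G=H-(\sigma-1)I.
\]
Then $F=-G\cdot(H+(\sigma-1)I)$. We use the two identities
\begin{equation}\label{IH}\tag{A.1}
(1-z^2)I'=\nu(H+zI),\qquad H'=-(1-\nu)\int_0^\infty\frac{\cosh s\,ds}{(\cosh s-z)^{\nu+1}}=-(\sigma-1)(\nu I+zI').
\end{equation}
The first follows from $1-z^2=(1-z\cosh s)+z(\cosh s-z)$. For the second, differentiate $H$ under the integral sign and subtract the integral of
\[
\frac d{ds}\,\frac{\sinh s}{(\cosh s-z)^{\nu+1}}=\frac{(\nu+1)(1-z\cosh s)}{(\cosh s-z)^{\nu+2}}-\frac{\nu\cosh s}{(\cosh s-z)^{\nu+1}},
\]
which is zero.

By \eqref{IH}, $(H+(\sigma-1)zI)'=(\sigma-1)(1-\nu)I>0$. As $H(0)>0$, we get
\[
H+(\sigma-1)I\geq H+(\sigma-1)zI>0\quad\text{on }[0,1).
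\]
Thus $F(z_0;\sigma)=0$ implies $G(z_0)=0$. Since $H'<0$ and $I'>0$, it follows that $G>0$ on $(-1,z_0)$.

Now substitute $s=\sigma\sqrt{4\omega-c^2}\,x$ in $M(Q)=\int_0^\infty\Phi^2$ and $P(Q)=-\int_0^\infty\Phi^2\Theta'$. By \eqref{Q}, $-\Theta'=\sqrt\omega\,(1-z\cosh s)/(\cosh s-z)$, and so
\[
M(Q)=C_\sigma\,\omega^{\frac{\nu-1}2}\,mI,\qquad P(Q)=C_\sigma\,\omega^{\frac\nu2}\,mH,
\]
where $m=(1-z^2)^{\nu-1/2}$ and $C_\sigma=(2\sigma+2)^\nu/(2\sigma)$. From \eqref{IH} we obtain $(1-z^2)H'=-(1-\nu)(I+zH)$, and then $(mI+mH)'=\nu mG/(1+z)$. Since $\partial_*\omega=\sqrt\omega$ and $\partial_*z=(1-z)/(2\sqrt\omega)$,
\[
\sqrt\omega\,\partial_*M(Q)+\partial_*P(Q)=C_\sigma\,\omega^{\frac{\nu-1}2}\Big(\frac\nu2mG+\frac{1-z}2(mI+mH)'\Big)=C_\sigma\,\omega^{\frac{\nu-1}2}\,\frac{\nu mG}{1+z}.
\]
This is positive for $-1<z<z_0$.
\end{proof}

\end{document}
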